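# Universal Quantum Computation by Self-Correcting Holonomic and Non-Local Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that unknown systematic errors of holonomic gates can be removed to any accuracy without any error-free gate and without encoding. Each loop may carry its own unitary error, involving spectator systems of any dimension, and the errors of two-qubit loops may extend over the whole computer. Below a threshold independent of the number of qubits, fixed sequences of $\mathrm{polylog}(1/\eta)$ loops implement any one- or two-qubit gate with error $\eta$, up to a local change of frame that is unavoidable. Teleportation and non-local gates then reach fidelity $1-\eta$. Under phase damping, teleportation reaches the fidelity of the circuit with perfect gates, to within $\eta$.

---

In holonomic quantum computation a gate is the parallel transport of a degenerate eigenspace around a loop of control parameters [1]. Ellinas and Pachos [2] built teleportation and non-local gates from holonomic Hadamard (H) and control-not (CN) gates. For errors $\epsilon_H,\epsilon_{CN}$ in the areas of the two loops, they obtained the first-order fidelity

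$$
{\cal F}=1-\tfrac32(\sqrt2-1)\,\epsilon_H-\tfrac{1}{2\sqrt2}\,\epsilon_{CN}. \tag{1}
$$

With phase damping of strength $\lambda$, the leading term becomes $\frac12(1+e^{-\lambda})$ and both linear losses persist. Our aim is to remove these losses to all orders, for errors of arbitrary form.

Later work has analyzed the stability of holonomic gates [3] and suppressed particular errors by composite loops [4]. Cancellation to arbitrary order is known when the errors have a special form or some control is perfect. Composite pulses cancel linear over-rotations [5], and recent universal sequences cancel a general error shared by all the pulses [6]. Reichardt and Grover [7] obtained polylogarithmic overhead for errors that do not depend on the rotation axis, and polynomial overhead for general over-rotations. Calderon-Vargas and Kestner [8] corrected every systematic error of a CN gate within its two qubits, given perfect one-qubit gates. Dynamically corrected gates treat a quantum bath, given accurately controlled Hamiltonians [9].

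When all gates have unrelated errors, the identity can be corrected [10,11], but a no-go theorem restricts the correction of other gates [12]. Fault tolerance [13] needs encoding and assumes local errors. To our knowledge, no earlier method corrects a universal set without encoding when every gate has its own general error.

The construction accepts the one error that no sequence can remove, a common change of frame, and cancels all others. It follows the averaging iteration that turns an approximate representation of a finite group into an exact one [14]. That iteration adds operators and divides by the order of the group, whereas loops can only be multiplied. The main step is to carry out the division by products of the imperfect loops themselves.

***Imperfect holonomies.*** Let $\Pi(z)$ project on the degenerate eigenspace at a point $z$ of the control manifold, for instance the projective space used in [2]. Adiabatic transport solves $\dot Y=[\dot\Pi,\Pi]Y$. A systematic imperfection replaces $\Pi$ along a loop by another family of projectors, which agrees with $\Pi$ at the base point and may also act on spectator systems. The holonomy changes by at most the integrated norm of the change in $[\dot\Pi,\Pi]$. Successive loops still multiply their holonomies, and a reversed loop still gives the inverse.

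Consider $n$ qubits divided into *cells* of at most $m$ qubits. Each cell includes a spectator system of arbitrary dimension, and further spectators may lie outside all cells. Each qubit has loops for H and $T=\mathrm{diag}(1,e^{i\pi/4})$. Each edge of a connected graph on the qubits has a loop for CN. We use the operator norm and disregard global phases. The actual holonomy $\hat g$ of a gate $g$ is assumed to obey the following conditions.

(i) It is the same unitary at every use, and $\|\hat g-g\|\le\epsilon$.

(ii) If $g$ is a one-qubit gate, $\hat g$ acts only on the cell of that qubit. No such condition is placed on CN.

(iii) The reversed loop gives $\hat g^{-1}$.

The area errors of [2] are a special case with $m=1$. To allow for hysteresis and dynamical phases, (iii) may be replaced by

(iii′) There are no spectators, each CN loop acts only on the cells of its two qubits, and loops are run forwards only.

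**Theorem.** *For each $m$ there are positive constants $\epsilon_0,C,c$ with the following property. Assume (i), (ii), and either (iii) or (iii′), with $\epsilon\le\epsilon_0$. Then there is a product $V=\bigotimes_JV_J$ of unitaries on the cells, with $\|V_J-1\|\le1/40$, such that for every gate $U$ on a qubit or an edge and every $0<\eta<1/2$ there is a sequence $w$ of at most $C\log^c(1/\eta)$ loops whose holonomy satisfies*

$$
\|\hat w-VUV^\dagger\|\le\eta . \tag{2}
$$

*The sequence does not depend on the errors or on the spectators. It uses only loops of the cells and the edge on which $U$ acts.*

We call the virtual subsystems [15] defined by $V$ *dressed qubits*. Equation (2) says that $w$ performs $U$ on the dressed qubits and the identity on everything else. The next five sections prove it.

***First-order errors.*** Let $S\subset U(d)$ be a finite alphabet of gates, generating a group $\cal G$. Each letter $[s]$ is realized by a unitary $\hat s=(1+e_s)s$ on $\mathbb C^d\otimes\cal E$, where $\cal E$ is arbitrary and $\|e_s\|\le\delta$. A word $w$ in the letters and their inverses has a nominal value $\bar w\in\cal G$ and an actual value $\hat w$.

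Write $g\cdot x=gxg^{-1}$. The first-order error $Dw$ follows the rules of the free differential calculus [16],

$$
D[s]=e_s,\qquad D([s]^{-1})=-s^{-1}\cdot e_s,\qquad D(uw)=Du+\bar u\cdot Dw .
$$

For a word of length $L$,

$$
\|\hat w-(1+Dw)\bar w\|\le L^2\delta^2 . \tag{3}
$$

Indeed, $\hat w\bar w^{-1}$ is a product of $L$ unitaries $1+x_i$, where each $x_i$ is conjugate to some $e_s$ or $e_s^\dagger$. By telescoping, this product is within $\binom L2\delta^2$ of $1+\sum x_i$. Replacing $e_s^\dagger$ by $-e_s$ costs at most $\delta^2$ per letter, since $e_s+e_s^\dagger=-e_s^\dagger e_s$.

Let $\cal R$ be the ring of maps $x\mapsto\sum_g n_g\,g\cdot x$, where the sum runs over finitely many $g\in\cal G$ and the $n_g$ are *integers*. Call a linear expression in the $e_s$ *realizable* if it equals $Dr$, for all $\cal E$ and all $e_s$, for some fixed word $r$ with $\bar r=1$. For such words

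$$
D(rr')=Dr+Dr',\qquad D(r^{-1})=-Dr,\qquad D(uru^{-1})=\bar u\cdot Dr .
$$

Realizable expressions are therefore closed under sums, differences and the action of $\cal R$.

Let $Px=x-1\otimes\mathrm{tr}_{\mathbb C^d}(x)/d$. This projection has norm at most 2 and commutes with $\cal R$ and with the adjoint. Call $S$ *admissible* if it is a union of finite groups $F_i$, one of which is denoted $F_0$, and for some integer $N$:

(A1) each $|F_i|$ divides $N$, and each $F_0\cap F_i$ is irreducible on $\mathbb C^d$;

(A2) each $s\in S$ is a product of commutators in $\cal G$;

(A3) $P/N\in\cal R$.

***Division by loops.*** Condition (A3) asks for a fraction to be an integer combination of conjugations. We obtain it from the icosahedral group, which has also been used for efficient gate synthesis [17].

Let $\varphi$ be the golden ratio. Let $I$ be the rotation group of the icosahedron whose vertices are the cyclic permutations of $(0,\pm1,\pm\varphi)$. Its twofold axes include the coordinate axes ${\bf x},{\bf y},{\bf z}$ and the unit vector ${\bf a}=(1,\varphi^2,\varphi)/2\varphi$, which bisects the edge from $(0,1,\varphi)$ to $(1,\varphi,0)$. Choose rotations $n_p$ and twofold axes ${\bf u},{\bf u}'$ as follows.

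| $p$ | $n_p$ | ${\bf u},{\bf u}'$ | ${\bf u}\cdot n_p{\bf u}'$ | $\xi_p=4({\bf u}\cdot n_p{\bf u}')^2$ |
|---|---|---|---|---|
| 2 | quarter-turn about ${\bf z}$ | ${\bf a},{\bf a}$ | $1/4$ | $1/4$ |
| 3 | half-turn about $(1,1,1)$ | ${\bf x},{\bf x}$ | $-1/3$ | $4/9$ |
| 5 | half-turn about $(0,1,\varphi)$ | ${\bf y},{\bf z}$ | $2/\sqrt5$ | $16/5$ |

Let $B_0$ and $B_p$ be the preimages in $SU(2)$ of $I$ and $n_pIn_p^{-1}$. Each is a binary icosahedral group, so it has order 120 and equals its commutator subgroup. On $\mu$ qubits put

$$
F_i=\{b_1\otimes\dots\otimes b_\mu:\ b_1,\dots,b_\mu\in B_i\},\qquad S_\mu=F_0\cup F_2\cup F_3\cup F_5 .
$$

For two of these qubits, $j$ and $k$, let $G=\exp(2\pi iZ_jZ_k/3)$. Let $Q\subset F_0$ consist of the tensor products of $\pm1,\pm iX,\pm iY,\pm iZ$. Since $G^3=1$ and $qGq^{-1}=G^{\pm1}$ for $q\in Q$, the elements $G^aq$ form a finite group $F_*$. Put $S'_\mu=S_\mu\cup F_*$.

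**Lemma 1.** *The alphabets $S_\mu$ and $S'_\mu$ are admissible, with $N=120^\mu$. The alphabet $S_1$ generates a dense subgroup of $SU(2)$.*

*Proof.* The rotation $n_2$ permutes the three coordinate half-turns. For $p=3,5$, the rotation $n_p$ commutes with the dihedral subgroup of $I$ around its axis. Thus $B_0\cap B_p$ is non-abelian, hence irreducible on $\mathbb C^2$, and $F_0\cap F_p$ is irreducible. So is $F_0\cap F_*\supset Q$. The group orders divide $120^\mu$ or $3\cdot8^\mu$, which gives (A1).

Each of $F_0,F_2,F_3,F_5$ equals its commutator subgroup. Also $G=qGq^{-1}G^{-1}$ for $q=iX_j$. This gives (A2).

For (A3), first take $\mu=1$. Conjugation by $g$ fixes the scalars and acts on traceless matrices as a rotation $R_g$. The set

$$
{\cal O}=\{\alpha\in\mathbb R:\ \alpha P\in{\cal R}\}
$$

is closed under sums, differences and products. The four Pauli conjugations add up to $4(1-P)$, so $4\in\cal O$. By Schur's lemma,

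$$
\sum_{R\in I}RR_gR^{-1}=(20\,\mathrm{tr}R_g)\,1 .
$$

Composing with $4P$ shows that $80\,\mathrm{tr}R_g\in\cal O$ for every $g\in\cal G$.

Choose $g\in B_0B_p$ so that $R_g$ is the product of the half-turns about ${\bf u}$ and $n_p{\bf u}'$. Its angle $\theta$ satisfies $2\cos\theta=\xi_p-2$. For $l\ge1$, the trace $\mathrm{tr}R_g^l=1+2\cos l\theta$ is a monic integer polynomial of degree $l$ in $\xi_p$. Induction gives $80\,\xi_p^l\in\cal O$ for all $l\ge0$. In particular $\cal O$ contains

$$
80\xi_2^2=5,\qquad 80\xi_2^3=\tfrac54,\qquad 80\xi_3=\tfrac{320}9,\qquad 80\xi_5^2=\tfrac{4096}5 .
$$

It therefore contains $1=5-4$, and then $1/2$, $1/3$, $1/5$ and all their products.

For general $\mu$, let $P_j$ be the projection for qubit $j$ alone. We have shown that $P_j$ and $P_j/N$ lie in $\cal R$. Now (A3) follows from $P=\sum_jP_j\prod_{i<j}(1-P_i)$. Enlarging $S_\mu$ to $S'_\mu$ preserves (A3).

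Finally, $\xi_2-2=-7/4$ is not an algebraic integer, so the group generated by $S_1$ is infinite. The Lie algebra of its closure is non-zero and invariant under $I$, so it is all of $su(2)$. ∎

***Self-correction.*** We can now square the error of all letters at once.

**Lemma 2.** *For an admissible alphabet there are words $\sigma(s)$ and a constant $K\ge10$, independent of $\cal E$, with the following property. Whenever $\|e_s\|\le\delta$ for all $s$, there is a unitary $W$ with $\|W-1\|\le2\delta$ and*

$$
\|\widehat{\sigma(s)}-WsW^\dagger\|\le K\delta^2\qquad\text{for all }s\in S. \tag{4}
$$

*If the letters of $F_0$ are exact, then $W=1$.*

*Proof.* Put $v_i=|F_i|^{-1}\sum_{h\in F_i}Pe_h$. For $s,h\in F_i$, the word $[s][h][sh]^{-1}$ realizes $e_s+s\cdot e_h-e_{sh}$. Sum over $h$ and apply $P/|F_i|\in\cal R$. This shows that

$$
Pe_s-(v_i-s\cdot v_i)\quad\text{is realizable for }s\in F_i. \tag{5}
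$$

For $s\in F_0\cap F_i$, subtracting two instances of (5) realizes $(v_i-v_0)-s\cdot(v_i-v_0)$. Sum over these $s$. By irreducibility the second terms add up to zero, leaving $|F_0\cap F_i|(v_i-v_0)$. Applying $P/|F_0\cap F_i|\in\cal R$ realizes $v_i-v_0$. Hence (5) holds for every $s\in S$ with the single operator $v=v_0$ in place of $v_i$.

It remains to treat $(1-P)e_s$, which acts on $\cal E$ alone. By (A2) there is a product $u$ of commutators of words with $\bar u=s$. The map $(1-P)D$ is additive on words, so it vanishes on $u$. Applying $1-P\in\cal R$ to $D([s]u^{-1})=e_s-Du$ realizes $(1-P)e_s$.

Consequently $e_s-(v-s\cdot v)=Dr_s$ for a fixed word $r_s$ with $\bar r_s=1$. Set $\sigma(s)=r_s^{-1}[s]$, so that $D\sigma(s)=v-s\cdot v$. If $\ell$ bounds the lengths of these words, (3) gives

$$
\|\widehat{\sigma(s)}-s-(vs-sv)\|\le\ell^2\delta^2 .
$$

Let $A=(v-v^\dagger)/2$ and $W=e^A$. Then $\|A\|\le2\delta$ and $\|v-A\|\le\delta^2$. Taylor's formula gives

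$$
\|WsW^\dagger-s-(As-sA)\|\le2\|A\|^2\le8\delta^2 .
$$

This proves (4) with $K=\ell^2+10$. If the letters of $F_0$ are exact, then $v=0$. ∎

Assume (iii) for now. Choose $\ell$ and $K$ valid for all the alphabets of Lemma 1 with $\mu\le2m$, and set $\delta_0=1/(68K)$.

Products of H and $T$ are dense among one-qubit gates [18]. For $\mu\le m$, each $s\in S_\mu$ is therefore within $\delta_0/2$ of a product of at most $L_0$ such gates, where $L_0$ depends only on $m$. Set $\epsilon_0=\delta_0/(2L_0)$. On each cell, the corresponding sequences of imperfect loops give unitaries $\hat s_0$ with $\|\hat s_0-s\|\le\delta_0$.

Define $\hat s_{l+1}$ as the word $\sigma(s)$ evaluated on the unitaries of level $l$. Suppose that $\|V_l^\dagger\hat s_lV_l-s\|\le\delta_l$ for all $s$, as holds for $l=0$ with $V_0=1$. Evaluation of words commutes with conjugation. Lemma 2 then gives the same bound at level $l+1$, with

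$$
V_{l+1}=V_lW_l,\qquad \|W_l-1\|\le2\delta_l,\qquad \delta_{l+1}=K\delta_l^2\le\delta_l/2 .
$$

The $V_l$ converge to a unitary $V_J$ on the cell, and $\|V_J-V_l\|\le4\delta_l$. In particular $\|V_J-1\|\le4\delta_0<1/40$, and

$$
\|\hat s_l-V_JsV_J^\dagger\|\le9\delta_l\le2^{-2^l}. \tag{6}
$$

Level $l$ uses at most $L_0\ell^l$ loops. Each letter thus costs $O(\log^{\log_2\ell}(1/\eta))$ loops at accuracy $\eta$.

The Solovay–Kitaev theorem [19] states that a finite inverse-closed set generating a dense subgroup of $SU(2)$ approximates every element within $\eta/2$ by a product of $L=O(\log^4(1/\eta))$ members. Apply it to $S_1$, and realize each factor by (6) with accuracy $\eta/2L$. This proves (2) for one-qubit gates, with exponent $4+\log_2\ell$.

***Two-qubit gates.*** Conjugate all holonomies by $V^\dagger$, and fix an edge with control $j$ and target $k$. Let $\mathbb C^d$ comprise the $\mu\le2m$ qubits in the cells of $j$ and $k$, and let $\cal E$ be everything else. At most two factors of $V$ fail to commute with the ideal CN, so

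$$
\|V^\dagger\,\widehat{\rm CN}\,V-{\rm CN}\|\le\epsilon+16\delta_0\le17\delta_0 .
$$

This bound does not depend on $n$ or on the support of the error.

Suppose provisionally that one-qubit gates are exact in this frame. Since

$$
G^a={\rm CN}\;e^{2\pi iaZ_k/3}\;{\rm CN},
$$

every letter of $F_*$ can be realized with error at most $34\delta_0=1/(2K)$. Iterate Lemma 2 for $S'_\mu$, keeping the letters of $S_\mu$ exact and substituting only for the others. Now $W=1$ at every step, so the frame does not move. We obtain $G$ within $\eta$ from $O(\log^{\log_2\ell}(1/\eta))$ imperfect CN loops and exact one-qubit gates.

The gate $Ge^{-2\pi iZ_k/3}$ applies $e^{2\pi iZ/3}$ to qubit $k$ when qubit $j$ is $|1\rangle$. Rotate the target axes of two copies so that their scalar product is $1/3$. The product of the copies is a controlled element of $SU(2)$ with half-trace $\frac14-\frac34\cdot\frac13=0$. That element is conjugate to $iX$, so the product is CN up to one-qubit gates. Every two-qubit gate is a product of a bounded number of CN and one-qubit gates [18].

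We thus have a sequence of $L=O(\log^{\log_2\ell}(1/\eta))$ gates within $\eta/2$ of $U$. Replace each provisionally exact gate by its loop sequence of accuracy $\eta/2L$. This proves the theorem under (iii), with $c=4+2\log_2\ell$.

***Loops without reversal.*** Under (iii′) the space $\cal E$ is trivial in both stages. Since the alphabets are closed under inversion, reversed loops were needed only for the inverse letters in $\sigma$. We replace these by Eulerian cycles [10], following the idea of Bouland and Giurgica-Tiron [11] of extracting an inverse from a self-correcting identity.

Let $s\in F_i$. The directed graph with edges $g\to gh$, for $g,h\in F_i$, has an Euler circuit starting with $1\to s$. Its labels $h$ spell a word $[s]w$ without inverse letters, whose nominal value is 1. Its first-order error

$$
D([s]w)=\sum_{g,h\in F_i}g\cdot e_h
$$

is a scalar by Schur's lemma. By (3), the unitary $\hat s\hat w$ is within $|F_i|^4\delta^2$ of a scalar. Hence $\hat w$ is within $2|F_i|^4\delta^2$ of $\hat s^{-1}$, up to a phase.

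Substituting $w$ for $[s]^{-1}$ gives Lemma 2 up to phases, with the same $W$ and larger $\ell$ and $K$. Phases of letters change only the global phases of words, so both iterations go through with these constants. This completes the proof of the theorem. ∎

***Teleportation Circuit.*** We must also prepare and measure the dressed qubits without knowing $V$. Repetitive readout [20] does this. Let each data qubit be adjacent to a meter qubit, in a cell that holds no data. The reset and readout of the meter may be any operations on that cell which satisfy two conditions:

- For every input, the reset leaves the meter in $|0\rangle$ with probability at least $19/20$.
- The POVM element for the outcome 1 is within $1/20$ of $|1\rangle\langle1|$.

One round consists of a reset, a corrected CN from data to meter, and a readout. First take the corrected CN to be exact. Bare and dressed projectors differ by at most $1/20$. If the dressed data bit is $b$, a round therefore reports $b$ with probability at least $4/5$, whatever the earlier outcomes were. By Hoeffding's bound, the majority of an odd number $M$ of rounds is wrong with probability at most $\nu=e^{-M/6}$.

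The rounds preserve $b$, so they dilate to an isometry $\sum_b|b\rangle\langle b|\otimes Y_b$, with $Y_b$ acting on the meter's cell. Writing the majority into an output register, instead of writing $b$, changes any normalized state by a vector of norm at most $\sqrt{2\nu}$. Up to this error, the procedure acts outside the meter's cell as an ideal measurement of the dressed qubit. A measurement followed by a conditional flip prepares the dressed $|0\rangle$.

Now take any adaptive circuit of $t$ gates, preparations and measurements. Choose $M=O(\log(t/\eta))$, and apply (2) with accuracy of order $\eta/(tM)$. Errors add, so the circuit is reproduced on the dressed qubits within trace distance $\eta$ using

$$
O\big(t\log^{c+1}(t/\eta)\big) \tag{7}
$$

loops. For classical input and output, this conclusion makes no reference to $V$.

Apply this to the teleportation circuit [21], including the preparation of the EPR pair, with Alice and Bob in different cells. Once the pair is shared, each party uses only its own loops. Let $f_{xy}(\Psi)$ be the probability that Alice reports $xy$ and Bob's dressed qubit is found in the state $|\Psi\rangle$ of her dressed input. The figure of merit of [2] is

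$$
{\cal F}=\sum_{x,y}\min_\Psi f_{xy}(\Psi),
$$

which is also a lower bound on the usual worst-case fidelity. The ideal circuit has $f_{xy}=1/4$. Accuracy $\eta/4$ therefore gives

$$
{\cal F}\ge1-\eta \tag{8}
$$

for all errors below the threshold, with $O(\log^{c+1}(1/\eta))$ loops.

***Application.*** The teleported H and CN gates of [2] are finite adaptive circuits, as is the teleported $T$ gate [22]. By (7), all three reach fidelity $1-\eta$ at the same order of cost. They form a universal set of non-local gates.

The theorem also covers a $D$-dimensional lattice on which one-qubit loops have arbitrary crosstalk of range $\rho$. Keep the qubits in cubes of side $R$ separated by gaps of width $2\rho$, and treat the qubits in the gaps as spectators of the nearest cube. Condition (ii) then holds. A fixed circuit of swaps across a gap provides a CN between cubes, with error $O(\epsilon)$ whose support is irrelevant. The fraction of qubits kept is $(R/(R+2\rho))^D$, which can be made as close to 1 as desired. The threshold depends on $R$, $\rho$ and $D$, but not on the size of the lattice.

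***Dissipation.*** As in [2], let Bob's physical qubit undergo phase damping while he waits for Alice's bits. The Kraus operators $\mathrm{diag}(1,e^{-\lambda})$ and $\mathrm{diag}(0,\sqrt{1-e^{-2\lambda}})$ define the channel

$$
\varrho\mapsto\tfrac12(1+e^{-\lambda})\,\varrho+\tfrac12(1-e^{-\lambda})\,Z\varrho Z .
$$

The first term contributes to each $f_{xy}$ as in (8), and the second contributes a non-negative amount. For every $\lambda\ge0$ we obtain

$$
{\cal F}_\lambda\ge\tfrac12(1+e^{-\lambda})-\eta . \tag{9}
$$

With perfect gates the fidelity is exactly $\frac12(1+e^{-\lambda})$, attained on equatorial inputs. The entire loss due to the loops is thus at most $\eta$, with no expansion in $\epsilon$ or $\lambda$. For the teleported CN with both receiving qubits damped, the same argument gives at least $\frac14(1+e^{-\lambda})^2-\eta$.

***Limits.*** The frame $V$ cannot be dropped. Let $V=e^{i\theta Z/2}$ act on one qubit, with $|\theta|\le\epsilon$, and let $\hat g=VgV^\dagger$ for every loop. These errors satisfy our assumptions, and every word evaluates to $V\bar wV^\dagger$. No word can then approximate the bare H arbitrarily well for all $\theta$. Even perfect preparation and measurement in the computational basis cannot reveal $\theta$. This is the gauge freedom of gate set tomography [23], and because (2) allows for it there is no conflict with [12].

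The length must also grow at least logarithmically. Take no spectators, let H and CN be exact, and let $\hat T=\mathrm{diag}(1,e^{i\theta})$ on every qubit. Suppose a word of length $L$ satisfies (2) for $U=T$ whenever $|\theta-\pi/4|\le\epsilon\le1$, with any frames $V(\theta)$. Then

$$
f(\theta)=4^{-n}|\mathrm{tr}\,\hat w|^2-\cos^2(\pi/8)
$$

is a trigonometric polynomial of degree at most $L$, bounded by $2\eta$ on that interval.

At $\theta=0$ the word is a Clifford gate. Its $|\mathrm{tr}\,\hat w|^2$ is the sum of a character over the Pauli strings that it fixes up to sign, and so is zero or a power of 2. Hence $|f(0)|\ge\sin^2(\pi/8)>1/7$. Lagrange interpolation of $e^{iL\theta}f$ at $2L+1$ equally spaced points of the interval gives

$$
\frac17<2\eta\Big(\frac{\pi L}{\epsilon}\Big)^{2L}\frac{2^{2L}}{(2L)!}\le2\eta\Big(\frac{\pi e}{\epsilon}\Big)^{2L},
\qquad\text{so}\qquad
L>\frac{\ln(1/14\eta)}{2\ln(\pi e/\epsilon)} .
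$$

The optimal length is therefore $\log^{\Theta(1)}(1/\eta)$.

Errors that vary from one use to the next, and leakage out of the degenerate space, are not cancelled. If they amount to $\zeta$ per loop in diamond norm, choosing $\eta=\zeta$ leaves a total error $O(\zeta\log^c(1/\zeta))$ per gate, whatever the value of $\epsilon\le\epsilon_0$.

***Conclusions.*** Below a constant threshold, reproducible errors place no limit on the fidelity of holonomic teleportation, non-local gates or computation. This holds even when every gate is faulty and the faults involve other qubits or quantum spectators. The constants are computable from the proof, but we have not optimized them. The words $\sigma(s)$ are very long, so the resulting $\epsilon_0$ is very small and $c$ is large. Finding substitutions short enough for experiments, and determining the best exponent, remain open.
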